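# Congestion and user equilibrium in a Poissonian city

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kendall [*Ann. Appl. Probab.* **21** (2011) 801–842] studied traffic in a disc of radius $n$ whose roads form a Poisson line process, and asked what happens when travelers react to congestion. We determine the order of the mean excess route length at user equilibrium, with all network paths allowed and for every congestion strength $0\le\beta\le1$. It is
$$\log n+(\beta n)^{1/3}+\beta^2n .$$
Thus there are three phases. In the middle phase the equilibrium flow differs from its deterministic limit by order $(\beta n)^{-1/3}$. The exponent comes from a sharp trade-off that constrains every routing: evening out the flow to within $1/\Lambda$ costs an excess of order $\Lambda$. The lower bound combines Crofton's formula with Fourier analysis. The upper bound uses the lines as a sorting network.

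## 1. Introduction

A "Poissonian city" is a disc of radius $n$ served by the lines of a Poisson line process. Aldous and Kendall (2008) showed that such roads reconcile two conflicting aims: their total length is only proportional to the area, yet a typical journey is just $O(\log n)$ longer than the straight line. Kendall (2011) proved that the logarithm is the correct order for this network, and went on to study its traffic. For his routes the flow through the center is of order $n^3$ and remains random in the limit.

These results concern travelers who ignore one another. If travelers avoid busy roads, then each choice of route depends on all the others. Kendall (2011, Section 5) proposed the study of the resulting *user equilibrium* and suggested looking at it in terms of phase transitions. Three questions arise:

1. Does the logarithmic excess survive congestion?
2. How far does congestion even out the random flows?
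3. Could a central planner obtain an even flow with much shorter routes?

We answer these questions up to constant factors, the second in the range where the network's fluctuations govern the excess. Travelers may use any path in the network.

The equilibrium concept is due to Wardrop (1952), and its variational form to Beckmann, McGuire and Winsten (1956). Carlier, Jimenez and Santambrogio (2008) developed a continuum version. Baillon and Carlier (2012) and Hatchi (2015) derived continuum limits from fine deterministic networks. For random networks, Aldous (2007) obtained limiting costs for optimal flow through a disordered lattice, and Hirsch, Jahnel, Keeler and Patterson (2017) obtained limiting flow densities for prescribed navigation rules. These results concern the macroscopic scale, at which our first two phases are invisible. Kendall (2014) gave a further description of the central flow without congestion.

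A caricature explains the exponent $1/3$. A rectangle of length $n$ and width $\Lambda\sqrt n$ is traversed lengthwise by about $\Lambda^2$ lines, and this number has relative fluctuations of order $1/\Lambda$. Diverting that fraction of the traffic to a neighboring bundle of lines costs each diverted traveler about $\Lambda^2$, so it costs $\Lambda$ on average. Tolerating the imbalance instead costs $\beta n/\Lambda^2$ in congestion. The two costs agree when $\Lambda=(\beta n)^{1/3}$.

### 1.1. Notation and basic concepts

Let $\Pi$ be the stationary isotropic Poisson line process with intensity measure $d\ell=\frac12dr\,d\theta$. Here $r$ is signed distance from the origin and $\theta\in[0,\pi)$. We also write $\Pi$ for the union of the lines, and $\int_\Pi$ for integration with respect to length. Crofton's formula says that the length of a path is the $d\ell$-integral of its number of crossings with $\ell$. See Santaló (1976) and Stoyan, Kendall and Mecke (1995).

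The disc of radius $\rho$ about the origin is $B_\rho$. Throughout, $n$ is sufficiently large. Positive constants $c,C$ may change from line to line, and depend at most on the delay function of Section 1.3. The symbol $\asymp$ means equality up to such constants.

Write $\mathbb P^\ell$ and $\mathbb E^\ell$ for probability and expectation when the line $\ell$ is added to $\Pi$. For a random function $g$ on the network, put
$$\|g\|^2=n^{-2}\,\mathbb E\int_\Pi g^2=n^{-2}\int\!\!\int_\ell\mathbb E^\ell[g(x)^2]\,dx\,d\ell .$$
The second equality is the Slivnyak–Mecke formula. We write $g=O_2(\eta)$ if $\mathbb E^\ell[g(x)^2]^{1/2}\le C\eta e^{-|x|/n}$ for all $\ell$ and $x\in\ell$. This implies $\|g\|\le C\eta$.

### 1.2. Routes and traffic flow

A *trip* is an ordered pair of points $(p,q)$. We use Kendall's convention for reaching the network. The ray from $p$ directed away from $q$ first meets $\Pi$ at an access point $p'$, and $q'$ is defined symmetrically. A *route* consists of $[p,p']$, any path in $\Pi$ from $p'$ to $q'$, and $[q',q]$. The *excess* of a path from $p$ to $q$ is its length minus $|p-q|$.

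The *demand* $m$ is the measure $\frac12n^{-3}m(p,q)\,dp\,dq$ on trips. The *city demand* is $m=\mathbf 1_{B_n\times B_n}$, which has total mass $\pi^2n/2$. A *routing* assigns a probability distribution on routes to each trip, and may depend measurably on all of $\Pi$. Its *flow* $f(x)$ is the mass of traffic passing through $x\in\Pi$, counted with multiplicity.

If $x\in\ell$ and $u$ is a unit vector along $\ell$, define the *ideal flow*
$$F[m](x,\ell)=n^{-3}\sum_\pm\int_0^\infty\!\!\int_0^\infty m(x\mp su,\,x\pm s'u)\,(s+s')\,ds\,ds' .$$
The Blaschke–Petkantschin formula shows that, for deterministic $g(x,\ell)$,
$$\mathbb E\int_\Pi g\,F[m]=\tfrac12n^{-3}\iint m(p,q)\Big(\int_{[p,q]}g\Big)\,dp\,dq. \tag{1}$$
So $F[m]$ is the share of traffic that each road would carry if all journeys were straight. For $m=\mathbf 1_{B_\rho\times B_\rho}$ it equals
$$F_\rho(x,\ell)=2n^{-3}(\rho^2-|x|^2)\sqrt{\rho^2-r^2}\qquad(|x|\le\rho), \tag{2}$$
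and it vanishes outside $B_\rho$. Since $|r|\le|x|$, differentiation shows that, for $\rho\le2n$, this is a bounded Lipschitz function of $(\rho/n,x/n,u)$, uniformly in $n$. Put $F=F_n$. Its value $2$ at the center matches the mean flow $2n^3$ of Kendall (2011, Theorem 5).

We assess a routing of the city demand by two numbers:

- the *mean excess* $X$, averaged over trips, choices of route and $\Pi$;
- the *imbalance* $I=\|f-F\|$.

### 1.3. User equilibrium

Fix a $C^1$ *delay function* $\varphi$ on $[0,\infty)$ with $\varphi(0)=0$ and $0<\inf\varphi'\le\sup\varphi'<\infty$. The basic example is $\varphi(f)=f$. Travel along the network costs $1+\beta\varphi(f)$ per unit length. A routing of the city demand is an *equilibrium* if almost every traveler uses a cheapest path between the two access points.

Equilibria exist by the argument of Beckmann, McGuire and Winsten (1956). Fix $\Pi$. Routings by self-avoiding paths have flow at most the total demand. This bounds the length of a cheapest path, so only finitely many sequences of junctions matter. The probabilities with which trips select these form a weak\* compact convex subset of $L^\infty$. On that set the functional $\int_\Pi\big(f+\beta\int_0^f\varphi\big)$ is convex and lower semicontinuous, and its minimizers are the equilibria. For $\beta>0$, strict convexity makes the equilibrium flow unique, and with it the mean excess. For $\beta=0$ the equilibrium routes are the true network geodesics.

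### 1.4. Directory of results

The main result is Theorem 9, which gives the following phase diagram.

| Congestion strength | Order of the equilibrium mean excess |
|---|---|
| $0\le\beta\le(\log n)^3/n$ | $\log n$ |
| $(\log n)^3/n\le\beta\le n^{-2/5}$ | $(\beta n)^{1/3}$ |
| $n^{-2/5}\le\beta\le1$ | $\beta^2n$ |

In the first phase congestion leaves the order of the excess unchanged. In the second, travelers make detours in response to random fluctuations in the supply of roads, and $I\asymp(\beta n)^{-1/3}$. In the third, they bend away from the busy center.

Section 2 gives two estimates for semiperimeter routes. Section 3 proves that every routing satisfies $X+\Lambda^2I\ge c\Lambda$ for $1\le\Lambda\le\sqrt n$ (Theorem 3). Section 4 constructs routings that attain this bound (Theorem 5 and Corollary 6). Together they show that
$$\inf\{X:\ I\le1/\Lambda\}\asymp\Lambda\qquad\text{for }\log n\le\Lambda\le c\,n^{2/9}.$$
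Section 5 deduces the phase diagram, and Section 6 contains complements.

## 2. Semiperimeter routes

Let $D=|p-q|$. Delete the lines that meet $[p,q]$, and let $\mathcal C(p,q)$ be the resulting cell containing that segment. Its boundary passes through $p'$ and $q'$. The *semiperimeter route* follows the boundary clockwise from $p'$ to $q'$. The other boundary arc has length at least $|p'-q'|$, so the excess of this route is at most $\operatorname{per}\mathcal C(p,q)-2D$. We write $Z(p)=\mathcal C(p,p)$ for the closed cell containing $p$.

The case $k=1$ of the next lemma is due to Aldous and Kendall (2008).

**Lemma 1.** *For each $k\ge1$, the $L^k$ norm of $\operatorname{per}\mathcal C(p,q)-2D$ is at most $C_k\log(2+D)$.*

*Proof.* Center $S=[p,q]$ at the origin, and let $H_S,H_{\mathcal C}$ be the support functions. Cauchy's formula gives $\operatorname{per}\mathcal C-2D=\int_0^{2\pi}(H_{\mathcal C}-H_S)\,d\theta$. Let $\theta$ be at angle $a$ from the nearer normal to $S$, and put
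$$\rho=\min\{\pi/4,\ \max\{a,(1+D)^{-1/2}\}\}.$$
Consider the lines missing $S$ whose outward normals lie in $(\theta-\rho,\theta)$. Choose the one nearest to $S$, with normal $\theta_1$ and distance $s_1$. Choose $(\theta_2,s_2)$ likewise from $(\theta,\theta+\rho)$. Each $s_i$ is exponential with rate $\rho/2$.

The unit vector in direction $\theta$ is a nonnegative combination of those in directions $\theta_1,\theta_2$, with $\lambda_1+\lambda_2\le\sqrt2$ for the coefficients. Hence $H_{\mathcal C}(\theta)\le\sum_i\lambda_i(H_S(\theta_i)+s_i)$. If $\rho\le a$, then $H_S$ is linear on this sector and $\sum_i\lambda_iH_S(\theta_i)=H_S(\theta)$. Otherwise $H_S(\theta_i)\le D\rho\le1/\rho$. In both cases $H_{\mathcal C}(\theta)-H_S(\theta)$ has $L^k$ norm at most $C_k/\rho$. Now integrate over $\theta$. ∎

Let $\sigma_D$ be the measure $dp\,d\theta$ on trips of length $D$, where $\theta\in[0,2\pi)$ is the direction of $q-p$. Then $dp\,dq=D\,dD\,\sigma_D$.

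**Lemma 2.** *Attach to each trip of length $D$ in $B_{5n}\times B_{5n}$ an event whose $\mathbb P^\ell$-probability is at most $\varepsilon$ for every $\ell$. Send the trips whose events occur along their semiperimeter routes, with mass $\sigma_D$. The resulting flow is $O_2(\varepsilon^{1/4}(1+D))$.*

*Proof.* Put $\eta=|p-x|+|x-q|-D$. The route can pass along $\ell$ at $x$ only if $\ell$ misses $[p,q]$ and no other line separates $x$ from $[p,q]$. The latter event has probability $e^{-\eta/2}$. By the inequalities of Minkowski and Cauchy–Schwarz, the flow at $x$ has $L^2(\mathbb P^\ell)$ norm at most
$$\varepsilon^{1/4}\int\mathbf 1\{\ell\cap[p,q]=\emptyset\}\,e^{-\eta/8}\,d\sigma_D .$$
If $|x|\ge20n$ then $\eta\ge|x|$. So in all cases $e^{-\eta/8}\le Ce^{-|x|/n}e^{-\eta/16}$.

By motion invariance we may fix the segment and integrate over $x$ and the direction of $\ell$. The directions missing the segment have measure equal to the sum of the angles of the triangle $pxq$ at $p$ and $q$. By symmetry suppose that $x$ is nearer to $p$. Let $s=|x-p|$ and let $a$ be the angle at $p$. The sum of the two angles is at most $2a$. Moreover $\eta\ge s(1-\cos a)\ge csa^2$, and $\eta\ge s/2$ when $s>2D$. Therefore
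$$\int\mathbf 1\{\ell\cap[p,q]=\emptyset\}e^{-\eta/16}d\sigma_D\le C+C\int_0^{2D}\!\!\int_0^\pi ae^{-csa^2}\,da\,s\,ds\le C(1+D).\qquad∎$$

## 3. The price of an even flow

The traffic crossing a test line cannot be less than the demand separated by that line, and the surplus integrates to at most the total excess. If $f$ were close to $F$, the crossing traffic would inherit the Poisson fluctuations of the roads. We detect these with a kernel of prescribed spectrum, a standard device in discrepancy theory (Beck and Chen, 1987).

**Theorem 3.** *For every routing of the city demand and every $1\le\Lambda\le\sqrt n$,*
$$X+\Lambda^2I\ge c\Lambda .$$

*Proof.* Assume that $X$ and $I$ are finite. Use coordinates $(t,y)$, and identify the test line $y=a+bt$ with $\chi=(a,b)$. The line measure is then $d\chi=\frac12(1+b^2)^{-3/2}da\,db$.

*Crossing counts.* Let $N_0(\chi)$ be the mass of trips whose endpoints are separated by $\chi$. Define
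$$N(\chi)=\sum_{x\in\chi\cap\Pi\cap B_{2n}}f(x),\qquad N_F(\chi)=\sum_{x\in\chi\cap\Pi}F(x).$$
A line separating $p$ from $q$ also separates $p'$ from $q'$, so $\sum_{x\in\chi\cap\Pi}f(x)\ge N_0(\chi)$. By Crofton's formula, the difference integrates to at most the total excess.

A route that leaves $B_{2n}$ spends length at least $2n\ge|p-q|$ inside that disc. Its length outside is therefore at most its excess. It follows that
$$\mathbb E\int|N-N_0|\,d\chi\le CnX. \tag{3}$$

*The kernel.* Fix a smooth, even, nonzero function $\omega\ge0$ supported in $\{|\xi|\le1,\ 3\le|\zeta|\le4\}$. Let
$$\kappa(U,V)=\iint\omega(\xi,\zeta)e^{i(\xi U+\zeta V)}\,d\xi\,d\zeta ,$$
which is a real Schwartz function. Put $w=\Lambda\sqrt n$. For $(a_0,b_0)$ in $\Omega=[-n/4,n/4]\times[-1,1]$ define
$$\mathcal KJ(a_0,b_0)=\Lambda^{-2}\iint\kappa\Big(\frac{a-a_0}w,\frac{n(b-b_0)}w\Big)J(a,b)\,da\,db .$$
We have $w^2/n=\Lambda^2$ and $w\le n$. Rapid decay of $\kappa$ thus gives $\int_\Omega|\mathcal KJ|\le C\int|J|\,d\chi$. By (3),
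$$\mathbb E\int_\Omega|\mathcal K(N-N_0)|\le CnX. \tag{4}$$

Next let $J(\chi)=\sum_{x\in\chi\cap\Pi}g(x)$, with $g$ supported in $B_{2n}$. A test line of slope $b$ meets the road $\ell=(a',b')$ at abscissa $t$ when $a=a'+(b'-b)t$, and then $da=|b-b'|\,dt$. Set
$$U=(a'-a_0)/w,\qquad V=n(b'-b_0)/w,$$
and substitute $b=b'+ws/n$. This gives
$$\mathcal KJ(a_0,b_0)=\frac1n\sum_{\ell\in\Pi}\int g(t,\ell)\,\psi_{t/n}(U,V)\,dt, \tag{5}$$
where
$$\psi_\vartheta(U,V)=\int\kappa(U-s\vartheta,V+s)\,|s|\,ds=-2\iint\frac{\omega(\xi,\zeta)\,e^{i(\xi U+\zeta V)}}{(\zeta-\xi\vartheta)^2}\,d\xi\,d\zeta .$$
Here we used the Fourier transform of $|s|$ away from zero. This is legitimate because $|\vartheta|\le2$, so that $|\zeta-\xi\vartheta|\ge1$ on the support of $\omega$. Consequently, uniformly in $|\vartheta|\le2$,
$$|\psi_\vartheta|\le C(1+|U|+|V|)^{-3},\qquad \psi_\vartheta\le-c\quad\text{when }|U|+|V|\le\tfrac14. \tag{6}$$
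Apply (5) to $g=(f-F)\mathbf 1_{B_{2n}}$. Since $\iint|\psi_\vartheta|\,da_0\,db_0\le C\Lambda^2$, Cauchy–Schwarz gives
$$\mathbb E\int_\Omega|\mathcal K(N-N_F)|\le\frac{C\Lambda^2}n\,\mathbb E\int_{\Pi\cap B_{2n}}|f-F|\le Cn\Lambda^2I. \tag{7}$$

*Poisson fluctuations.* Fix $(a_0,b_0)\in\Omega$. By (5), $\mathcal KN_F$ is a Poisson sum $\sum_{\ell\in\Pi}\Psi(\ell)$. By (1), its mean is $\mathcal KN_0$.

The first bound in (6) gives $\int(\Psi^2+\Psi^4)\,d\ell\le C\Lambda^2$. The lines with $|U|+|V|\le1/4$ have measure at least $c\Lambda^2$. They meet $B_{n/2}$ and have slope at most $2$, so they satisfy $\int F\,dt\ge cn$. By the second bound in (6), $|\Psi|\ge c$ on these lines.

Thus $Y=\mathcal K(N_F-N_0)$ satisfies $\mathbb EY^2\asymp\Lambda^2$ and $\mathbb EY^4\le C\Lambda^4$. Hölder's inequality gives
$$\mathbb E|Y|\ge(\mathbb EY^2)^{3/2}(\mathbb EY^4)^{-1/2}\ge c\Lambda .$$
Integrate over $\Omega$, which has area $n$, and compare with (4) and (7). ∎

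## 4. Making balanced connections

One could assign each traveler to a single nearby line. That is a two-dimensional matching problem, and such problems carry a logarithmic loss (Ajtai, Komlós and Tusnády, 1984). We avoid the loss by solving two one-dimensional problems, one for the line on which a traveler starts and one for the line on which the traveler finishes. The crossings in between are used to sort the traffic.

### 4.1. Sorting traffic across a strip

The following lemma is a weighted form of the sorting argument behind the subword property of Bruhat order (Björner and Brenti, 2005). It is also a directed relative of the theorem of Okamura and Seymour (1981).

**Lemma 4.** *Let finitely many lines in general position cross the strip $0\le t\le L$, and give them positive weights. Each traveler has an entry line at $t=0$ and an exit line at $t=L$. Suppose that the entering mass and the exiting mass of each line both equal its weight. Suppose also that, for all $y,y'$,*
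$$\text{mass entering at height}\le y\text{ and exiting at height}>y'\ \le\ \text{total weight of the lines }\ell\text{ with }\ell(0)\le y,\ \ell(L)>y'. \tag{8}$$
*Move the travelers to the right. At each crossing, pool those on the two lines and refill both lines to their weights, putting the travelers with the highest exits on the line that is uppermost after the crossing. (Share ties proportionally.) Then all travelers arrive on their exit lines.*

*Proof.* We use induction on the number of crossings. If there are none, (8) says that nobody needs to move to a higher line. By conservation of mass, nobody needs to move to a lower one.

Otherwise restart the strip just after the first crossing. Only the cut between the two crossing lines is new. Let the upper of these lines now have weight $c_1$, and fix $y'$. Let $P$ be the mass with exit above $y'$ on the lines below the pair. Let $Q$ be the same mass with the pair included. Let $P',Q'$ be the corresponding weights of lines ending above $y'$, so that $P\le P'$ and $Q\le Q'$. At the new cut, the left side of (8) is $\max(P,Q-c_1)$. The right side is at least $\max(P',Q'-c_1)$. ∎

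### 4.2. Balanced links

It is convenient to relax the access convention for the moment. A *link* from $p$ to $q$ consists of a segment from $p$ to $\partial Z(p)$, a path in $\Pi$, and a segment from $\partial Z(q)$ to $q$. Every route is a link.

**Theorem 5.** *There is an absolute constant $C_1$ with the following property. Let $\log n\le\Lambda\le n^{2/9}$, and let $0\le m\le4$ be supported in $B_{2n}\times B_{2n}$. Let $m^+$ and $m^-$ be the supremum and infimum of $m$ over displacements of each endpoint by less than $C_1\Lambda\sqrt n$. Then links can be assigned to the demand $m$ so that their expected total excess is at most $Cn\Lambda$, and their flow satisfies*
$$F[m^-]-O_2(1/\Lambda)\ \le\ f\ \le\ F[m^+]+O_2(1/\Lambda).$$

*Proof.* We treat each trip length $D$ separately. We have $F[m]=\frac12n^{-3}\int F_D[m]\,D\,dD$, where
$$F_D[m](x,\ell)=2\sum_\pm\int_0^Dm(x\mp su,\,x\pm(D-s)u)\,ds\le CD .$$
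Let $C_0$ be a large constant. Trips with $D<C_0\Lambda^4$ take semiperimeter routes. Lemma 1 bounds their excess. By Lemma 2, their flow is $O_2((\Lambda^4/n)^3)$, which is $O_2(1/\Lambda)$ because $\Lambda^{13}\le n^3$. Their ideal flow obeys the same bound.

Now fix $D\in[C_0\Lambda^4,4n]$. It suffices to link the trips of $m\sigma_D$ with expected total excess at most $Cn^2\Lambda$, and with
$$F_D[m^-]-O_2(D/\Lambda)\le f\le F_D[m^+]+O_2(D/\Lambda). \tag{9}$$
Put
$$h=D/\Lambda,\qquad L=D-2h,\qquad w=\Lambda\sqrt D .$$
Then $L\ge D/2$, $h\ge C_0\Lambda^3$ and $w/h\le C_0^{-1/2}$.

**Step 1: Frames.** A *frame* is a rigid motion $R$, which supplies coordinates $(t,y)$. Frames carry the measure $dR$ given by Lebesgue measure on translations and on rotation angles in $[0,2\pi)$. In a frame, describe a line by its heights $z=(y_0,y_1)$ at $t=0$ and $t=L$. Call the line

- *central* if $z\in[0,w]^2$;
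- *rising* if $z\in[-w,0)\times(w,2w]$;
- *falling* if $z\in(w,2w]\times[-w,0)$.

The intensity is comparable to $L^{-1}dy_0\,dy_1$ on these sets. So each class contains a Poisson number of lines with mean $\asymp\Lambda^2$. Let $M$ be the number of central lines and $\bar M=\mathbb EM$. Let $\nu$ be the distribution of a central line.

For $z\in[0,w]^2$, let $T(z)$ be the rightward trip of length $D$ along the line $z$ whose midpoint has abscissa $L/2$. It begins at abscissa $-h_z$, where $h-\Lambda^2\le h_z\le h$. In particular $h_z\ge0.9h$. The trips $T(z)$ of one frame have corresponding endpoints within $Cw$ of each other, and we choose $C_1$ so that $Cw<C_1\Lambda\sqrt n$.

Each traveler draws $z$ from $\nu$ and adopts the unique frame in which the trip equals $T(z)$. For fixed $z$, the map from frames to trips carries $dR$ to $\sigma_D$. So the travelers have distribution $m(T(z))\,\nu(dz)\,dR$. In each frame we construct links for the full unit population $\nu(dz)$, and afterward weight them by $m(T(z))$. Only a set of frames of measure $O(n^2)$ contributes.

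We record a change of variables. For fixed $x\in\ell$, the image of $dR$ under $R\mapsto(R^{-1}\ell,R^{-1}x)$ is $4\,d\ell'\,ds$, where $ds$ is length along $\ell'$. Write $T_R(\ell)$ for the trip along a central line $\ell$ in frame $R$. Then
$$F_D[m](x,\ell)=\bar M^{-1}\int\mathbf 1\{\ell\text{ central},\ x\in T_R(\ell)\}\,m(T_R(\ell))\,dR. \tag{10}$$

Call a frame *good* if the following two conditions hold.

- Each of the three classes contains at least half its mean number of lines.
- Each of the intervals $[-2h,-1.9h]$ and $[-0.1h,0]$ of the $t$-axis, and each of their reflections in $t=L/2$, is crossed by a line with slope in $[1,2]$ and by a line with slope in $[-2,-1]$.

In a bad frame everyone takes a semiperimeter route.

In a good frame let $\hat\nu$ be the empirical distribution of the central lines. Let $\Delta$ be the supremum of $|\hat\nu(S)-\nu(S)|$ over intersections $S$ of two half-planes in the $z$-plane. These sets form a Vapnik–Chervonenkis class. Hence, given $M$, the probability that $\sqrt M\Delta>s$ is at most $Ce^{-cs^2}$ (van der Vaart and Wellner, 1996, Theorems 2.6.4 and 2.14.9). Therefore
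$$\mathbb P(\text{bad})\le Ce^{-c\Lambda^2},\qquad\mathbb P(\text{good},\ \Lambda\Delta>s)\le Ce^{-cs^2},\qquad\mathbb E(M-\bar M)^2\le C\Lambda^2. \tag{11}$$
One extra line changes $M$ by at most $1$ and $\Delta$ by at most $1/M$. So (11) also holds under every $\mathbb P^\ell$.

**Step 2: Crossing the strip.** Work in a good frame. Give each central line weight $1/M$. Share a total weight $3\Delta$ equally among the rising lines, and do the same for the falling lines.

Let $\nu_0,\nu_1$ be the marginal distribution functions of $\nu$, and $\hat\nu_0,\hat\nu_1$ those of $\hat\nu$. The traveler $(y_0,y_1)$ enters on the central line of rank $\lceil M\nu_0(y_0)\rceil$ from the bottom at $t=0$. The same traveler exits on the central line of rank $\lceil M\nu_1(y_1)\rceil$ at $t=L$. The entry and exit heights $\hat y_0,\hat y_1$ satisfy $|\nu_i(\hat y_i)-\nu_i(y_i)|\le\Delta$. Hence
$$|\hat y_i-y_i|\le C\Delta w=C\Lambda\Delta\sqrt D. \tag{12}$$

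We fill the other lines with dummy travelers. *Low dummies*, of mass $3\Delta$, enter on a uniformly chosen rising line and exit on an independent uniformly chosen falling line. *High dummies*, also of mass $3\Delta$, enter on falling lines and exit on rising lines in the same way.

We check (8). Let $y,y'\in[0,w]$. Dummies do not contribute to the left side. A real traveler enters at height at most $y$ exactly when $\nu_0(y_0)\le\hat\nu_0(y)$. This event differs from $\{y_0\le y\}$ by a set of $\nu$-measure at most $\Delta$, and the same holds for exits. So the left side of (8) is at most
$$\nu(y_0\le y,\ y_1>y')+2\Delta\le\hat\nu(y_0\le y,\ y_1>y')+3\Delta .$$
This equals the right side of (8), since every rising line contributes to it.

If $y<0$, only low dummies enter at height at most $y$. The left side of (8) is then zero when $y'\ge0$. When $y'<0$, the right side equals the entire mass entering at height at most $y$.

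Because the marginals agree, (8) is equivalent to its reflections in the horizontal and vertical midlines of $[0,L]\times[0,w]$. These reflections dispose of the cases $y>w$, $y'<0$ and $y'>w$.

Lemma 4 now carries everyone across the strip, with each line loaded exactly to its weight. The low dummies start at the bottom and have the lowest exits. The sorting rule therefore keeps them in the lowest $3\Delta$ of weight at every abscissa. Likewise the high dummies remain in the highest $3\Delta$.

For a point $x$ of the strip, let $v(x)$ be the $\nu$-measure of the lines passing below $x$. These lines form a half-plane in the $z$-plane. It follows that
$$\text{a central line carries dummies at }x\text{ only if }\min\{v(x),1-v(x)\}\le4\Delta. \tag{13}$$

**Step 3: Getting on and off.** Consider a traveler with source $p$ and entry line $\hat\ell$. Central lines have slope at most $w/L$, and $hw/L\le2\sqrt D$. Put $K=\lceil C_2(1+\Lambda\Delta)\rceil$ for a suitable constant $C_2$. By (12), throughout $-h\le t\le0$ the height of $\hat\ell$ differs from that of $p$ by less than $K\sqrt D$. Define the auxiliary targets
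$$p_k=p+(h/2,\,k\sqrt D),\qquad k\in\mathbb Z .$$
Then $\hat\ell$ separates $p$ from one of $p_K$ and $p_{-K}$. The semiperimeter route from $p$ to that target must meet $\hat\ell$. The traveler follows it until the first meeting, and then follows $\hat\ell$ to $t=0$.

Since $\Delta\le1$, we have $K\sqrt D\le Cw$. For large $C_0$, both $p$ and its target therefore lie in $[-h,-0.4h]\times[-0.1h,0.1h]$. The four steep lines on the left of a good frame miss this box. The half-planes they bound that contain the box have intersection inside $-2h\le t\le0$. So the auxiliary route stays in that range, and the ride along $\hat\ell$ is rightward and has horizontal extent at most $2h$.

The journey from the exit point to the destination is constructed symmetrically. This completes the links.

**Step 4: Excess.** Define the *surplus* of a path to be its length minus its rightward displacement. Surplus is nonnegative and additive along paths. Let $s(z)\le\Lambda^2$ be the surplus of the line $z$ across the strip. The straight trip $T(z)$ has surplus at least $s(z)$. So the excess of a link is at most its surplus minus $s(z)$.

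Inside the strip, no line carries more than its weight. The total surplus of the real travelers there is at most $\int s\,d\hat\nu+C\Delta\Lambda^2$. Given $M$, the difference $\int s\,d\hat\nu-\int s\,d\nu$ has mean zero and standard deviation at most $\Lambda^2/\sqrt M$. Using (11), the strip contributes at most $C\Lambda$ to the expected excess.

The ride along $\hat\ell$ has surplus at most $Ch(w/L)^2\le C\Lambda$. The whole auxiliary route to $p_k$ has surplus at most $k^2\Lambda+e_k$, where $e_k$ is its excess. By Lemma 1, (11) and Cauchy–Schwarz, the expected contribution of the auxiliary route is at most
$$\sum_k\mathbb P(\text{good},K=|k|)^{1/2}\,(k^2\Lambda+C\log n)\le C\Lambda .$$
The exit is symmetric, and bad frames contribute at most $C\log n$.

So the unit population of each frame has expected total excess at most $C\Lambda$. Every individual excess is nonnegative, so weighting by $m\le4$ preserves this bound. Integration over frames gives $Cn^2\Lambda$.

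**Step 5: Flow.** Fix $x\in\ell$. We estimate each contribution in $L^2(\mathbb P^\ell)$, using Minkowski's inequality for the integral over frames.

The main contribution comes from good frames in which $\ell$ is central and $x$ lies in the strip. In such a frame the weighted traffic at $x$ is at most $m^+(T_R(\ell))/M$. In the absence of dummies it is at least $m^-(T_R(\ell))/M$. We compare these bounds with (10) for $m^\pm$. There are four discrepancies.

- Frames in which $x\in T_R(\ell)$ lies outside the strip contribute at most $Ch$ to (10).
- Bad frames contribute at most $CDe^{-c\Lambda^2}$.
- Replacing $1/M$ by $1/\bar M$ in good frames costs at most $CD/\Lambda$, by (11).
- At any fixed abscissa, $v$ is uniform on $[0,1]$ along a line drawn from $\nu$. By (11) and (13), dummies therefore cost at most $CD\int_0^1e^{-c\Lambda^2v^2}dv\le CD/\Lambda$.

The remaining contributions to the flow are also small.

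- A rising or falling line carries at most $C\Delta/\Lambda^2$ in a good frame. The frames in which $\ell$ plays this role at $x$ have measure at most $C\Lambda^2D$. The total is at most $CD/\Lambda$.
- The rides before and after the strip put at most $C/\bar M$ on a central line, over a length $O(h)$. The total is at most $Ch$.
- For fixed $z$ and $k$, the auxiliary trips $(p,p_k)$ are distributed as $\sigma_{D'}$ for some $D'\le h$. By Lemma 2 and (11), their total flow is $O_2\big(h\sum_ke^{-ck^2}\big)=O_2(h)$.
- By Lemma 2, the routes used in bad frames have flow $O_2(De^{-c\Lambda^2})$.

All terms not estimated by Lemma 2 vanish outside $B_{5n}$. Since $h=D/\Lambda$, this proves (9). ∎

### 4.3. Balanced routings

For the third phase we also need routes that bend slightly outward. Given $\alpha\ge0$, associate with the trip $(p,q)$ the point
$$o=(1+\alpha)\frac{p+q}2 .$$

**Corollary 6.** *There is $\alpha_0>0$ such that, for $0\le\alpha\le\alpha_0$ and $\log n\le\Lambda\le n^{2/9}$, some routing of the city demand satisfies*
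$$X\le C(\Lambda+\alpha^2n),\qquad I\le C(\Lambda^{-1}+\alpha).$$
*Its routes are obtained from links $p\to o$ and $o\to q$, of mean excess at most $C\Lambda$, by deleting some pieces and inserting pieces of mean length $O(1)$.*

*Proof.* Under the city demand, both $(p,o)$ and $(q,o)$ have the demand
$$m(p,o)=4(1+\alpha)^{-2}\,\mathbf 1\{|p|\le n,\ |2o/(1+\alpha)-p|\le n\}.$$
Apply Theorem 5 to $m$. Use the resulting links for $p\to o$, and their reversals for $o\to q$.

Put $m_\rho(p,o)=4\cdot\mathbf 1\{|p|\le\rho,\ |2o-p|\le\rho\}$. This demand consists of the first halves of straight trips in $B_\rho$, so $F[m_\rho]=F_\rho/2$. For $\delta=C(\alpha n+\Lambda\sqrt n)$ we have
$$(1+\alpha)^{-2}m_{n-\delta}\le m^-\le m^+\le m_{n+\delta}.$$
By the Lipschitz property of (2), and because $\Lambda/\sqrt n\le1/\Lambda$, the combined flow is $F+O_2(\Lambda^{-1}+\alpha)$.

Now turn the two links into a route by walking along cell boundaries. Walk along $\partial Z(p)$ from the access point to the first link, along $\partial Z(o)$ between the links, and along $\partial Z(q)$ to the other access point. By Lemma 1 this adds mean length $O(1)$.

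Each of $p,o,q$ has demand density at most $C/n$, supported in $B_{2n}$. Under $\mathbb P^\ell$, the two cells adjacent to $x\in\ell$ together form the cell of $x$ in the original process. That cell contains a given point $a$ with probability $e^{-|x-a|}$. So the added flow has $L^2(\mathbb P^\ell)$ norm at most $Cn^{-1}\int_{B_{2n}}e^{-|x-a|/2}da$, and it is $O_2(1/n)$.

Finally, the broken line $p\,o\,q$ has excess at most $2(\alpha n)^2/|p-q|$. The mean of this over trips is at most $C\alpha^2n$. ∎

Theorem 3 and the case $\alpha=0$ give the trade-off stated in Section 1.4.

## 5. User equilibrium in the Poissonian city

Put $G=\varphi(F)$. This is a nonnegative, bounded, Lipschitz function of $x/n$ and direction. For a polygonal path $\gamma$ write $\mathcal L(\gamma)=\int_\gamma G$. Let $L_0$ be the average of $\mathcal L([p,q])$ over the city demand.

**Lemma 7.** *If $\gamma$ is a path from $p$ to $q$ with excess $e$, and $|p-q|\le4n$, then*
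$$-C\sqrt{ne}\le\mathcal L(\gamma)-\mathcal L([p,q])\le C\sqrt{ne}+Ce .$$

*Proof.* Parametrize $\gamma$ by length. Let $D=|p-q|$ and $u=(q-p)/D$. Then $\int|\gamma'-u|^2=2e$, so $\int_0^D|\gamma'-u|\le\sqrt{2De}$. Hence also $|\gamma(s)-p-su|\le\sqrt{2De}$ for $s\le D$. The Lipschitz property handles this part of $\gamma$. The remaining part contributes between $0$ and $Ce$. ∎

**Lemma 8.** *If $\alpha_0$ is small enough and $0\le\alpha\le\alpha_0$, then the average over trips of $\mathcal L([p,o])+\mathcal L([o,q])$ is at most $L_0-c\alpha n$.*

*Proof.* Rescale to the unit disc. The quantity being averaged is Lipschitz in $\alpha$, uniformly over trips. By dominated convergence it suffices to show that its derivative at $\alpha=0$ has negative average.

Consider trips along the line $y=r$, from abscissa $s$ to $s'$, where $-a<s<s'<a=\sqrt{1-r^2}$. To first order the broken line is $y=r+\alpha r\tau(t)$. Here $\tau$ is the tent function of height $1$ on $[s,s']$. The length element changes only at second order.

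By (2), the derivatives of $F$ along this line, with respect to height and direction angle, are
$$F_y=-4ra-2r(a^2-t^2)/a,\qquad F_\theta=2rt(a^2-t^2)/a .$$
Trips along the line have weight $(s'-s)\,ds\,ds'$. Their total first variation is therefore
$$\int_{-a}^a\varphi'(F)\,\big(rF_y\,\eta+rF_\theta\,\eta'\big)\,dt,$$
where
$$\eta(t)=\iint(s'-s)\,\tau(t)\,ds\,ds'=2\int_0^{a+t}\!\!\int_0^{a-t}\min(u,v)\,du\,dv .$$
The function $\eta$ is positive and even, and $\eta'(t)=-4t(a-t)$ for $t\ge0$. Thus $rF_\theta\eta'\le0$, while $rF_y\eta<0$ for $r\ne0$. Now integrate over lines. ∎

**Theorem 9.** *Uniformly in $0\le\beta\le1$, every user equilibrium satisfies*
$$X\asymp\log n+(\beta n)^{1/3}+\beta^2n$$
*and $\beta nI^2\le CX$. If $(\log n)^3/n\le\beta\le n^{-2/5}$, then*
$$I\asymp(\beta n)^{-1/3}.$$

*Proof.* Let $f$ be the equilibrium flow. Let $\tilde f$ be the flow of the routing in Corollary 6, with parameters $\Lambda$ and $\alpha$. Equilibrium paths are cheapest, so
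$$\int_\Pi(1+\beta\varphi(f))(f-\tilde f)\le0 .$$
The bounds on $\varphi'$ give the pointwise inequality
$$\varphi(f)(f-\tilde f)\ge G\,(f-\tilde f)+c(f-F)^2-C(\tilde f-F)^2 .$$

For fixed $\Pi$, let $\mathsf X$ and $\mathsf L$ be the averages of the excess and of $\mathcal L$ over the equilibrium routes. Define $\tilde{\mathsf X}$ and $\tilde{\mathsf L}$ likewise for the comparison routing. The two routings have the same off-road segments. Dividing by the total demand $\pi^2n/2$, we obtain
$$\mathsf X+\beta(\mathsf L-L_0)+\frac{c\beta}n\int_\Pi(f-F)^2\le\tilde{\mathsf X}+\beta(\tilde{\mathsf L}-L_0)+\frac{C\beta}n\int_\Pi(\tilde f-F)^2 .$$

Lemma 7 and Jensen's inequality give $\mathsf L-L_0\ge-C\sqrt{n\mathsf X}$. Apply Lemma 7 to the two links of Corollary 6, and then use Lemma 8. This gives
$$\mathbb E\tilde{\mathsf L}-L_0\le C\sqrt{n\Lambda}-c\alpha n .$$
In particular $X$ is finite. Taking expectations and using $\beta\le1$, we arrive at
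$$X-C\beta\sqrt{nX}+c\beta nI^2\ \le\ C\Big(\Lambda+\beta\sqrt{n\Lambda}+\frac{\beta n}{\Lambda^2}+\alpha^2n\Big)-c\alpha\beta n. \tag{14}$$

*Upper bounds.* Take $\alpha=0$ and
$$\Lambda=\max\big\{\log n,\ \min\{(\beta n)^{1/3},n^{1/5}\}\big\}.$$
If $\beta\ge n^{-2/5}$, then $\Lambda=n^{1/5}$, and both $\Lambda$ and $\beta n/\Lambda^2$ are at most $\beta^2n$. Otherwise $\beta n/\Lambda^2\le\Lambda$. Applying the arithmetic–geometric mean inequality to the square roots in (14) gives
$$X+\beta nI^2\le C\big(\log n+(\beta n)^{1/3}+\beta^2n\big). \tag{15}$$

*The first phase.* Kendall (2011, Theorem 4) proved that every route between two points at distance $D$ has expected excess at least $(2(\log4-\frac54)+o(1))\log D$. Hence $X\ge c\log n$ for every $\beta$. This matches (15) when $\beta n\le(\log n)^3$.

*The third phase.* Suppose that $\beta\ge An^{-2/5}$, where $A\ge1$. Take $\Lambda=n^{1/5}$ and $\alpha=\varepsilon\beta$. The right side of (14) is at most
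$$\big(C/A+C\varepsilon^2-c\varepsilon\big)\beta^2n .$$
Choose $\varepsilon\le\alpha_0$ small and then $A$ large, so that this is at most $-c\beta^2n$. Then (14) forces $\beta\sqrt{nX}\ge c\beta^2n$. Thus $X\ge c\beta^2n$, which matches (15).

*The second phase.* Keep this value of $A$, and suppose that $(\log n)^3/n\le\beta\le An^{-2/5}$. Put $\Lambda_*=(\beta n)^{1/3}$. Then $\beta^2n\le A^{5/3}\Lambda_*$, so (15) gives
$$X\le C\Lambda_*,\qquad I\le C/\Lambda_* .$$
Apply Theorem 3 with $\Lambda$ a small constant multiple of $\Lambda_*$. The bound on $I$ then yields $X\ge c\Lambda_*$. Apply it again with $\Lambda$ a large constant multiple of $\Lambda_*$. The bound on $X$ then yields $I\ge c/\Lambda_*$.

The three ranges cover $0\le\beta\le1$. Finally, $\beta nI^2\le CX$ follows from (15) and the lower bounds on $X$. ∎

## 6. Complements and conclusion

**Disappearance of random flows.** Theorem 9 gives $I\to0$ whenever $\beta\to0$ and $\beta n/\log n\to\infty$. So even very weak congestion makes the flow asymptotically deterministic, in mean square over the network. This already happens within the phase of logarithmic excess.

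**Central planning.** For linear delay, the total cost of travel is $\int_\Pi f(1+\beta f)$. This is the functional of Section 1.3 for the delay function $\varphi(f)=2f$. Theorem 9 therefore applies to the socially optimal routing, which has the same three phases. The polynomial excess of the middle phase is forced by the randomness of the roads, as Theorem 3 shows, and coordination among travelers does not remove it.

**Moments of the central flow.** The proof of Lemma 2 with $\varepsilon=1$ works in every $L^k$. So all moments of Kendall's scaled central flow $T_n/n^3$ are bounded in $n$. Together with his Theorem 7, this shows that all moments converge, as asked in Section 5 of his paper.

**Open problems.** We have determined orders of magnitude, not constants. It is natural to expect that, inside the middle phase, $X/(\beta n)^{1/3}$ converges to the value of a variational problem driven by white noise on the space of lines. The exact order of $I$ in the first and third phases remains open. So does the case of trips much shorter than the city, where the proof of Theorem 3 gives a much weaker bound. Finally, one would like to know whether a designed network of comparable length can avoid the cube-root phase altogether.
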